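\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp weighted elliptic estimates]{Sharp weighted elliptic estimates for a mixed boundary system on a rough corner domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
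We study the Laplace equation between a free surface and a bottom which meet at a contact point. The contact angle may take any value in $[0,\pi)$, or may fail to exist. Among the weights that vary boundedly on the scale of the depth, we characterize those for which the higher-order elliptic estimate holds. We also find the optimal power of the Sobolev norm of the surface in this estimate, when the remaining constant depends on the geometry only through a bound for the slope. The power is explicit and larger than one. The Dirichlet problem and the Dirichlet-Neumann operator are treated as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $J=(0,a)$ with $0<a\le\infty$, and consider the fluid domain
\[
\Om=\{(x,z)\,|\,x\in J,\ b(x)<z<\eta(x)\}
\]
with top surface $\Ga_t=\{z=\eta(x),\,x\in J\}$ and bottom $\Ga_b=\{z=b(x),\,x\in J\}$. Our standing assumptions are
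\[
|\eta'|,\,|b'|\le M,\qquad \eta(0)=b(0)=0,\qquad d:=\eta-b>0\ \hbox{ on } J,
\]
where $\eta,b$ are Lipschitz functions. If $a<\infty$ we require $d(a)=0$, so that there is a second contact point. The velocity potential of water waves over a beach leads to the system
\[
\mbox{(MBVP)}\quad\left\{\begin{array}{l}
\Delta u=h\qquad\hbox{in }\Om,\\
u|_{\Ga_t}=f,\qquad \p_{n}u|_{\Ga_b}=g,
\end{array}\right.
\]
where $n$ is the outward unit normal and $f,g$ are regarded as functions of $x$. We ask which weights give an elliptic estimate for (MBVP), and how the constant depends on the boundary.

\medskip
Let us first recall what is known. When two smooth arcs meet at an angle $\om$, the theory of Kondrat'ev \cite{Ko,KMR} gives estimates in the weighted spaces $V^l_{l-2+\beta}$ for $|\beta-1|<\pi/(2\om)$; see also the discussion in Lannes and Ming \cite{LM}. Smooth cusps are treated in \cite{KMR}. For water waves the surface has limited regularity, and its contribution to the constants matters. Unweighted estimates of this kind are due to Ming and Wang \cite{MW} and de Poyferr\'e \cite{Po}. Our starting point is the theorem of Ming \cite[Theorem 1.1]{M1}. It states that an $H^2$ solution satisfies the estimate in $V^l_{l-2+\beta}$ when $0<\om<\pi/2$ and $0\le\beta\le2$, provided $\eta\in W^{l,\infty}$, or $\eta\in H^{l-1/2}$ and $l\ge3$. The constant is a polynomial, of unspecified degree, in the norm of $\eta$. Weighted estimates on a conformal strip appear in her later work \cite{M2}.

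Oscillating singular points were studied by Rabinovich, Schulze and Tarkhanov \cite{RST} and by Ammann, Gro\ss e and Nistor \cite{AGN}. The latter paper proves well-posedness of mixed problems at oscillating corners and cusps, in any dimension. It assumes scale-invariant bounds on all derivatives of the boundary, and the exponent of the weight must lie below an unspecified threshold. Related uniform estimates for rounded corners are in \cite{DLN}.

In the absence of corners, the natural boundary classes for $W^{l,p}$ estimates were found by Maz'ya and Shaposhnikova \cite{MS}. Tame estimates, which are linear in the highest norm of the surface, were proved by Lannes \cite{La}. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} obtained such estimates with constants depending on a $C^{1,\alpha}$ norm.

\medskip
To state our results, we use the depth $d$ as the local length scale. A function $w>0$ on $J$ is called a \emph{weight} if it is measurable and $w(x)/w(y)$ is bounded on the set where $|\int_x^y d^{-1}|\le1$. We set
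\[
\|u\|^p_{V^{l,p}_w(\Om)}=\sum_{k\le l}\int_\Om|w\,d^k\,\na^ku|^p\,\frac{dx\,dz}{d^2},
\]
and write $Y^{l,p}_w$ for the corresponding space of data $F=(h,f,g)$. The boundary is measured by two numbers. The first, $E$, is the supremum of the $W^{l-1/q,q}$ seminorms of $\eta$ and $b$ over pieces of $\Om$ rescaled to unit depth. The second, $R_\alpha$ with $0<\alpha<1$, is the same quantity for the $C^{0,\alpha}$ seminorms of $\eta'$ and $b'$. Precise definitions are in Section 2.1.

Let $\Phi=t+i\sigma$ map $\Om$ conformally onto the strip $\cC=\R\times(0,\pi/2)$, with the ends $x=0$ and $x=a$ going to $t=-\infty$ and $t=+\infty$. Put $\tau(x)=t(x,b(x))$. A weight is called \emph{admissible} if there are $L\ge1$ and $0\le\theta<1$ such that
\begin{equation}\label{adm}
w(x)\le L\,e^{\theta|\tau(x)-\tau(y)|}\,w(y)\qquad\hbox{for all }x,y\in J.
\end{equation}
Throughout the paper, the exponents $p,q$ and the integers $l,m$ satisfy
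\[
1<p\le q<\infty,\qquad l\ge m:=\begin{cases}2,&p\ge2,\\3,&p<2,\end{cases}\qquad \nu:=l-1-\frac2q>0.
\]
Thus $q=p$ is allowed unless $l=p=2$. Finally, let
\begin{equation}\label{kappa}
\lam=\frac{\pi}{\pi+2\arctan M}\in\Big(\frac12,1\Big),\qquad \kappa=1+\frac{1-\lam}{\nu}.
\end{equation}

\begin{theorem}[Mixed boundary]\label{main}
Let $E<\infty$ and let $w$ be admissible. Then $u\mapsto F=(\Delta u,u|_{\Ga_t},\p_nu|_{\Ga_b})$ is an isomorphism from $V^{l,p}_w(\Om)$ onto $Y^{l,p}_w$. Every weak solution of {\rm(MBVP)} with $\na u\in L^2(\Om)$ and $F\in Y^{l,p}_w$ belongs to $V^{l,p}_w(\Om)$. Moreover:

\noindent{\rm(i)} With $C=C(M,L,\theta,l,p,q)$,
\[
\|u\|_{V^{l,p}_w(\Om)}\le C\big(\|F\|_{Y^{l,p}_w}+E^\kappa\,\|F\|_{Y^{m,p}_w}\big).
\]
{\rm(ii)} If $q=p$ and $R_\alpha<\infty$, then, with $C$ depending also on $\alpha$ and $R_\alpha$,
\[
\|u\|_{V^{l,p}_w(\Om)}\le C(1+E)\|F\|_{Y^{l,p}_w}.
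\]
\end{theorem}

The condition on the weight, the condition on the boundary and the power $\kappa$ are sharp in the following sense. Let $K\le\infty$ be the best constant in
\[
\|u\|_{V^{l,p}_w(\Om)}\le K\|(h,0,0)\|_{Y^{l,p}_w},\qquad h\in C^\infty_0(\Om),
\]
where $u$ is the weak solution with data $(h,0,0)$ and $\na u\in L^2(\Om)$.

\begin{theorem}[Optimality]\label{sharp}
{\rm(i)} If $w$ is a weight and $K<\infty$, then $w$ is admissible.

\noindent{\rm(ii)} If $q=p$, $R_\alpha<\infty$ and $w$ is admissible, then $C^{-1}(1+E)\le K\le C(1+E)$, with $C$ as in Theorem \ref{main}{\rm(ii)}. In particular $K<\infty$ if and only if $E<\infty$.

\noindent{\rm(iii)} Let $q=p$ and $M>0$. There are a smooth bottom and surfaces $\eta_\eps\in C_0^\infty(\R^+)$, with slopes at most $M$ and a fixed acute contact angle, such that as $\eps\to0$
\[
E\simeq\|\eta_\eps\|_{W^{l-1/p,p}(\R^+)}\simeq\eps^{-\nu},\qquad K\ge cE^\kappa
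\]
for each fixed weight $w_\beta$ defined below.
\end{theorem}

For power weights, admissibility can be read off the geometry. Fix $x_0\in J$ and put $w_\beta(x)=\min(x,x_0)^{\beta-1}$. Let $\om(r)$ be the angular measure of $\Om\cap\{x^2+z^2=r^2\}$, and let $\om^*=\limsup_{r\to0}\om(r)<\pi$.

\begin{proposition}[Power weights]\label{power}
There is a number $\Lambda\in[\pi/(2\om^*),\infty]$ such that $w_\beta$ is admissible if and only if $|\beta-1|<\Lambda$. If $\eta'(0)$ and $b'(0)$ exist and $\om\in[0,\pi)$ is the contact angle, then $\Lambda=\pi/(2\om)$.

If $\om(r)\le\bar\om$ for $r\le x_0$ and $|\beta-1|<\pi/(2\bar\om)$, then $L$ and $\theta$ depend only on $M,\bar\om,\beta$.
\end{proposition}

\begin{remark}
Suppose that $d\simeq\min(x,1)$ and that the derivatives of $b$ are bounded. Then $V^{l,2}_{w_\beta}$ is the space $V^l_{l-2+\beta}$ of \cite{M1}, and
\[
Y^{l,2}_{w_\beta}=V^{l-2}_{l-2+\beta}(\Om)\times V^{l-1/2}_{l-2+\beta}(\Ga_t)\times V^{l-3/2}_{l-2+\beta}(\Ga_b).
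\]
(We compute norms in $\Om$ itself, whereas \cite{M1} uses charts depending on $\eta$.) Each of the two hypotheses on $\eta$ in \cite{M1} implies $E<\infty$, by \eqref{Ebound} below. Since $\Lambda>1$ when $\om<\pi/2$, we recover that theorem. For $p=q=2$ and $l\ge3$, the optimal power of $\|\eta\|_{H^{l-1/2}}$ is
\[
\kappa=1+\frac{2\arctan M}{(l-2)(\pi+2\arctan M)}.
\]
In particular, a bound on the slope alone never gives a linear estimate.
\end{remark}

\begin{remark}\label{example}
Theorem \ref{main} needs no upper or lower bound on the depth, and its constants stay bounded as the angle closes to a cusp. The surface need not have a tangent at the contact point. For example, let $b=-x$ and $\eta=\frac x2\sin\log|\log x|$ near $0$. This corner contributes a finite amount to $E$ for every $l$, and $\Lambda=\pi/(2\om^*)$ with $\om^*=\frac\pi4+\arctan\frac12$. When $l=p=2$ we must take $q>2$, and in that case only the condition on the weight is claimed to be sharp.
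\end{remark}

The same method applies to the Dirichlet problem
\[
\mbox{(DVP)}\qquad \Delta u=h\ \hbox{ in }\Om,\qquad u|_{\Ga_t}=f,\qquad u|_{\Ga_b}=g,
\]
where $g$ is now measured in the same norm as $f$.

\begin{theorem}[Dirichlet boundary]\label{dir}
Theorem \ref{main} and Theorem \ref{sharp}{\rm(i)} hold for {\rm(DVP)} if $\theta<1$ is replaced by $\theta<2$ in \eqref{adm}. For $w_\beta$ this condition means $|\beta-1|<2\Lambda$.
\end{theorem}

In this notation, the range obtained for (DVP) in \cite{M1} is $1<\beta\le2$.

Two classical tools enter the study of the weights. They are the length-area method for strip mappings of Ahlfors \cite{Ah} and Warschawski \cite{Wa}, and an argument of Datko \cite{Da} which turns summability into exponential decay. The power $\kappa$ comes from a stopping-time decomposition of the boundary into pieces on which the standard estimate holds with a uniform constant.

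\subsection{Organization of the paper}
Section 2 contains the function spaces, the properties of $\Phi$ and the proof of Proposition \ref{power}. Theorems \ref{main} and \ref{sharp} are proved in Section 3, and Theorem \ref{dir} in Section 4. Section 5 deals with the Dirichlet-Neumann operator.

\subsection{Notations}\

\noindent - $C,c$ are positive constants depending only on $M,l,p,q$. They may also depend on the constants of the weight when one is present, and on $\alpha,R_\alpha$ when $R_\alpha<\infty$ is assumed. We write $A\simeq B$ for $cB\le A\le CB$.

\noindent - $kI$ is the interval with the same center as $I$ and length $k|I|$.

\noindent - The highest-order seminorm of $W^{k-1/q,q}(I)$, taken to be infinite outside this space, is
\[
[\phi]_{k,q;I}=\Big(\iint_{I\times I}\frac{|\phi^{(k-1)}(x)-\phi^{(k-1)}(y)|^q}{|x-y|^q}\,dx\,dy\Big)^{1/q}.
\]

\section{Weighted Sobolev spaces on rough corner domains}

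\subsection{Definitions of the spaces and rescaling of the domain}
The depth is $2M$-Lipschitz and vanishes at the finite ends of $J$. Hence $s(x)=\int_{x_0}^xd^{-1}$ maps $J$ onto $\R$, and $|\p_s\log d|\le2M$. For $j\in\mathbb Z$ let $x_j=s^{-1}(j)$, and write $d_j,w_j,\tau_j$ for the values of $d,w,\tau$ at $x_j$. Define
\[
I^n_j=(x_{j-n},x_{j+n}),\qquad Q^n_j=\Om\cap\{x\in I^n_j\},\qquad I_j=I_j^1,\quad Q_j=Q_j^1.
\]
Only boundedly many values of $n$ will be used. We have $d\simeq d_j$ on $I^n_j$ and $x_{j+1}-x_j\simeq d_j$. Therefore the dilated cells $\hat Q^n_j=d_j^{-1}Q^n_j$, which lie over $\hat I^n_j=d_j^{-1}I^n_j$, are Lipschitz domains with size and Lipschitz character controlled by $M$. The extension, trace, Sobolev and Poincar\'e inequalities hold on them uniformly.

A norm over a set with a hat is always taken after the rescaling which preserves (MBVP):
\[
(u,h,f,g,\eta,b)\longmapsto\big(u,\ d_j^2h,\ f,\ d_jg,\ d_j^{-1}\eta,\ d_j^{-1}b\big)(d_j\,\cdot).
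\]
The Dirichlet integral is unchanged by it, and
\begin{equation}\label{cells}
\|u\|^p_{V^{l,p}_w(\Om)}\simeq\sum_jw_j^p\|u\|^p_{W^{l,p}(\hat Q^n_j)}.
\end{equation}
For the data we set
\begin{gather*}
|F|_{l,j}=\|h\|_{W^{l-2,p}(\hat Q^3_j)}+\|f\|_{W^{l-1/p,p}(\hat I^3_j)}+\|g\|_{W^{l-1-1/p,p}(\hat I^3_j)},\\
\|F\|^p_{Y^{l,p}_w}=\sum_jw_j^p|F|_{l,j}^p,
\end{gather*}
and for the boundary
\[
E=\sup_j\big([\eta]_{l,q;\hat I^3_j}+[b]_{l,q;\hat I^3_j}\big),\qquad
R_\alpha=\sup_j\big([\eta']_{C^{0,\alpha}(\hat I^3_j)}+[b']_{C^{0,\alpha}(\hat I^3_j)}\big).
\]
A change of variables gives $[\eta]_{l,q;\hat I^3_j}=d_j^\nu[\eta]_{l,q;I^3_j}$. Consequently
\begin{equation}\label{Ebound}
[\eta]_{l,q;\hat I^3_j}\le(\sup d)^\nu\,[\eta]_{l,q;J},\qquad [\eta]_{l,q;\hat I^3_j}\le C\|d^{\,l-1}\eta^{(l)}\|_{L^\infty(J)},
\end{equation}
and likewise for $b$.

\subsection{Traces on the boundary}
Since $(l-1)q>2$ and $p\le q$, the Sobolev and H\"older inequalities give, on the plane or a half-plane,
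\begin{equation}\label{mult}
\|v_1v_2\|_{W^{k,p}}\le C\|v_1\|_{W^{l-1,q}}\|v_2\|_{W^{k,p}},\qquad0\le k\le l-1.
\end{equation}

\begin{lemma}\label{flat}
Let $|I|\simeq1$, and let $\phi$ be $M$-Lipschitz on $I$ with $[\phi]_{l,q;I}\le E_0$. There is a bi-Lipschitz map $T(x,y)=(x,Ny+\psi(x,y))$ of $\R^2$, with $\na\psi\in W^{l-1,q}$ and $T(x,0)=(x,\phi(x))$ on $I$, such that $u\mapsto u\circ T$ is an automorphism of $W^{k,p}(\R^2)$ for $0\le k\le l$. The traces on the graph of $\phi$ satisfy
\[
\|u\|_{W^{l-1/p,p}(I)}+\|\p_nu\|_{W^{l-1-1/p,p}(I)}\le C\|u\|_{W^{l,p}(\R^2)}.
\]
All bounds in this lemma depend also on $E_0$.
\end{lemma}

\begin{proof}
After subtracting a constant, $\|\phi\|_{W^{l-1/q,q}(I)}\le C(1+E_0)$. Take an extension $\psi\in W^{l,q}(\R^2)$ of $\phi$. Its gradient is bounded because $\nu>0$, and we put $N=1+\|\na\psi\|_\infty$. A smooth function of $\na\psi$ is a constant plus an element of $W^{l-1,q}$. By \eqref{mult}, it multiplies $W^{k,p}$ for $k\le l-1$. This applies to $\na T$ and $(\na T)^{-1}$, so the first assertion follows by induction from $\na(u\circ T)=(\na T)^t(\na u)\circ T$. It also applies to the extension $(-\p_x\psi,1)(1+|\p_x\psi|^2)^{-1/2}$ of the normal. The trace theorem on $y=0$ completes the proof.
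\end{proof}

\subsection{Preliminaries on harmonic functions and the conformal map}
The curve $z=(\eta+b)/2$ cuts each cell into two halves.

\begin{lemma}\label{barrier}
Let $\Ga$ be one of the two graphs, $\delta$ the vertical distance to it, and $\mu=(1+\lam)/2$. Let $v\in H^1(\hat Q^{n+1}_j)$ be harmonic, with $\|v\|_{L^2}+\|v|_\Ga\|_{C^{0,\mu}}\le1$. Then $|\na v|\le C\delta^{\lam-1}$ in the half of $\hat Q^n_j$ adjacent to $\Ga$. If also $R_\alpha<\infty$ and $\|v|_\Ga\|_{C^{1,\alpha}}\le1$, then $\|v\|_{C^{1,\alpha}}\le C$ in that half.
\end{lemma}

\begin{proof}
Let $X_0\in\Ga$ lie over $\hat I^n_j$. By the local boundary estimates \cite[Theorems 8.25 and 8.27]{GT}, $v$ is bounded by $C$ and continuous up to $\Ga$ within a distance $r_0\simeq1$, $r_0\le1$, of $X_0$. Take polar coordinates $(r,\vartheta)$ at $X_0$, with $\vartheta=0$ pointing vertically into the domain. The domain lies in the sector $|\vartheta|\le\frac\pi2+\arctan M=\frac\pi{2\lam}$. Near the sides of this sector $\cos\mu\vartheta<0$. For large $C_1$, the harmonic function
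\[
B=C_1r^\lam\cos\lam\vartheta-r^\mu\cos\mu\vartheta
\]
therefore satisfies $B\ge cr^\mu$ in the sector for $r\le1$. The maximum principle in $\{r<r_0\}$ gives $|v-v(X_0)|\le CB\le Cr^\lam$. The interior gradient estimate now yields the first claim. The second is the boundary $C^{1,\alpha}$ estimate \cite[Corollary 8.36]{GT}, applied after subtracting an extension of $v|_\Ga$.
\end{proof}

If the gradient bound holds in both halves, then $[v]_{C^{0,\lam}(\hat Q^n_j)}\le C$. To see this, join two points at distance $r$ by a path which moves vertically to a distance at least $cr$ from the graphs and then across.

By Carath\'eodory's theorem, $\Phi$ is a homeomorphism of $\Om\cup\Ga_t\cup\Ga_b$ onto $\overline\cC$. We have $\sigma=0$ on $\Ga_b$ and $\sigma=\pi/2$ on $\Ga_t$, and $\tau$ is increasing.

\begin{lemma}\label{conf}
One has $\|\Phi-\tau_j\|_{C^{0,\lam}(\hat Q^n_j)}\le C$, and
\begin{equation}\label{ahlfors}
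\tfrac\pi2|j-k|-C\le|\tau_j-\tau_k|\le C|j-k|.
\end{equation}
\end{lemma}

\begin{proof}
The image of a cell has finite area, so $\sigma\in H^1$ on each cell. Lemma \ref{barrier} applies to $\sigma$ on both graphs, and $|\Phi'|=|\na\sigma|$. This proves the first claim and the upper bound in \eqref{ahlfors}. In particular $|t(x,z)-\tau(x)|\le C$, so that for $y_1<y_2$
\begin{equation}\label{area}
\int_{\Om\cap\{y_1<x<y_2\}}|\Phi'|^2\le\frac\pi2\big(\tau(y_2)-\tau(y_1)+C\big).
\end{equation}
On each vertical segment $\sigma$ varies by $\pi/2$, so $\int|\Phi'|^2dz\ge\pi^2/(4d(x))$. Integrating in $x$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{power}]
Define
\[
\Lambda=\sup\Big\{\xi\ge0\ \Big|\ \inf_{0<x<y\le x_0}\big(\tau(y)-\tau(x)-\xi\log(y/x)\big)>-\infty\Big\}.
\]
For $r\le x_0$, the circle of radius $r$ about the origin contains an arc in $\Om$ joining $\Ga_b$ to $\Ga_t$. The integral of $|\Phi'|^2$ along this arc is at least $\pi^2/(4r\om(r))$, and the abscissas of its points lie between $r/\sqrt{1+M^2}$ and $r$. If $\om(r)\le\bar\om$ for $r\le r_0\le x_0$, then integration in $r$ and \eqref{area} give
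\begin{equation}\label{lower}
\tau(y)-\tau(x)\ge\frac\pi{2\bar\om}\log\frac yx-C(M,\bar\om),\qquad0<x<y\le r_0.
\end{equation}
Hence $\Lambda\ge\pi/(2\om^*)>0$. Since $\tau$ increases, \eqref{adm} for $w_\beta$ is equivalent to
\[
|\beta-1|\log(y/x)\le\theta(\tau(y)-\tau(x))+\log L,\qquad0<x<y\le x_0.
\]
This holds for some $L$ and some $\theta<1$ exactly when $|\beta-1|<\Lambda$. The assertion on uniformity follows from \eqref{lower}.

Suppose next that, for some $r_i\to0$, the functions $\eta(r_i\cdot)/r_i$ and $b(r_i\cdot)/r_i$ converge locally uniformly to linear functions bounding a sector of opening $\om>0$. By Lemma \ref{conf}, the functions $\sigma(r_i\cdot)$ are uniformly H\"older up to the boundary, away from $0$ and $\infty$. Any limit is thus a bounded harmonic function in the sector with boundary values $0$ and $\pi/2$. It equals $\pi/(2\om)$ times the angle measured from the bottom. The gradients converge in the interior, and the Cauchy-Riemann equations give
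\[
\limsup_i\big(\tau(Rr_i)-\tau(r_i)\big)\le\frac\pi{2\om}\log R+C\qquad\hbox{for every }R>1,
\]
with $C$ independent of $R$. Therefore $\Lambda\le\pi/(2\om)$.

When a contact angle $\om$ exists we have $\om^*=\om$, so $\Lambda=\pi/(2\om)$; for $\om=0$ the lower bound suffices. For the example of Remark \ref{example}, choose $r_i$ with $\sin\log|\log r_i|=1$.
\end{proof}

\section{Estimates for the mixed boundary problem}

We consider only data with $|F|_{m,j}<\infty$ for all $j$. By the Sobolev embeddings, $|F|_{m,j}$ controls $h$ in $L^2$, $f$ in $W^{1,r}$ and $g$ in $L^r$ on the rescaled cell, for every $r<\infty$. A \emph{weak solution} is a function $u$ which lies in $H^1(Q_j)$ for all $j$, has trace $f$ on $\Ga_t$, and satisfies
\begin{equation}\label{weak}
\int_\Om\na u\cdot\na\varphi=-\int_\Om h\varphi+\int_{\Ga_b}g\varphi\,d\ell
\end{equation}
for all bounded $\varphi\in H^1(\Om)$ with compact support in $\Om\cup\Ga_b$. This class of test functions is conformally invariant.

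\subsection{Lower-order regularity}
The assumption $E<\infty$ is not used in this subsection.

\begin{lemma}\label{holder}
A weak solution satisfies
\[
\|u\|_{C^{0,\lam}(\hat Q^2_j)}\le C\big(|F|_{m,j}+\|\na u\|_{L^2(Q^3_j)}\big).
\]
If $q=p$ and $R_\alpha<\infty$, then also $\|u\|_{C^{0,1}(\hat Q^2_j)}\le C\big(|F|_{l,j}+\|\na u\|_{L^2(Q^3_j)}\big)$.
\end{lemma}

\begin{proof}
Integrating vertically from $\Ga_t$, we see that the right side controls $\|u\|_{H^1(\hat Q^3_j)}$. Let $v_0\in H^2_{\rm loc}(\R^2)$ be the Newtonian potential of $h1_{\hat Q^3_j}$. It is controlled in $C^{0,\mu}$, and the trace of $\na v_0$ on $\Ga_b$ is controlled in every $L^r$, $r<\infty$. The function $v=u-v_0$ is harmonic in $\hat Q^3_j$. Let $v^*\in H^1$ be its conjugate with mean zero.

On $\Ga_t$, $v=f-v_0$ is controlled in $C^{0,\mu}$. On $\Ga_b$, \eqref{weak} says that the tangential derivative of $v^*$ is $\pm(g-\p_nv_0)\in L^r$. Taking $r=1/(1-\mu)$, we control $v^*|_{\Ga_b}$ in $C^{0,\mu}$. Apply Lemma \ref{barrier} to $v$ at the top and to $v^*$ at the bottom. Since $|\na v|=|\na v^*|$, the first estimate follows.

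If $q=p$, then $(l-1)p>2$. So $|F|_{l,j}$ controls $(h,f,g)$ in $L^r\times C^{1,\alpha'}\times C^{0,\alpha'}$ for some $r>2$ and $0<\alpha'\le\min(\alpha,1-2/r)$. Then $v_0$, $v|_{\Ga_t}$ and $v^*|_{\Ga_b}$ are controlled in $C^{1,\alpha'}$, and we use the second part of Lemma \ref{barrier}.
\end{proof}

\begin{lemma}\label{decay}
Let $u$ be a weak solution.

\noindent{\rm(i)} If $F=0$ and $\|\na u\|_{L^2(Q_j)}=O(e^{\theta|\tau_j|})$ for some $0\le\theta<1$, then $u=0$.

\noindent{\rm(ii)} If $F$ vanishes for $x\notin I_k$ and $\na u\in L^2(\Om)$, then
\[
\|\na u\|_{L^2(Q^3_j)}\le Ce^{-|\tau_j-\tau_k|}\|\na u\|_{L^2(\Om)}.
\]
\end{lemma}

\begin{proof}
The function $U=u\circ\Phi^{-1}$ is continuous on $\overline\cC$ by Lemma \ref{holder}, and its Dirichlet integral is finite on bounded sets. On any part $\{t_1<t<t_2\}$ of the strip where the data vanish, $U$ is harmonic, vanishes for $\sigma=\pi/2$, and satisfies the weak Neumann condition for $\sigma=0$. By reflection and Fourier expansion,
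\begin{equation}\label{modes}
U=\sum_{n=1,3,5,\dots}\big(a_ne^{nt}+a_n'e^{-nt}\big)\cos n\sigma
\end{equation}
there. In case (i), Lemmas \ref{conf} and \ref{holder} give $U=O(e^{\theta|t|})$ on $\cC$, so all the coefficients vanish.

In case (ii), \eqref{modes} holds on each of the half-strips $\pm(t-\tau_k)>C_0$, where $C_0=C_0(M)$. Only decaying terms occur, because the energy is finite. By orthogonality, the energy in $|t-\tau_k|>C_0+T$ is at most $e^{-2T}\|\na u\|_{L^2(\Om)}^2$. Finally $|t-\tau_j|\le C$ on $Q^3_j$.
\end{proof}

\begin{proposition}\label{energy}
Let $w$ be admissible and $F\in Y^{m,p}_w$. There is a weak solution with
\begin{equation}\label{low}
\sum_jw_j^p\|\na u\|^p_{L^2(Q^3_j)}\le C\|F\|^p_{Y^{m,p}_w}.
\end{equation}
It coincides with every weak solution for which either this sum or $\|\na u\|_{L^2(\Om)}$ is finite.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the space of functions which lie in every $H^1(Q_j)$, vanish on $\Ga_t$ and have gradient in $L^2(\Om)$. Vertical integration gives $\|v\|_{H^1(\hat Q_k)}\le C\|\na v\|_{L^2(\Om)}$ on $\mathcal H$. So $\mathcal H$ is a Hilbert space for the Dirichlet integral.

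Take a partition of unity $\chi_k\in C^\infty_0(I_k)$ with $0\le\chi_k\le1$ and $|\chi_k'|\le C/d_k$. The Lax-Milgram lemma provides a weak solution $u_k\in\chi_k(x)f(x)+\mathcal H$ with data $\chi_kF$ and $\|\na u_k\|_{L^2(\Om)}\le C|F|_{m,k}$. By Lemma \ref{decay}(ii), \eqref{adm} and \eqref{ahlfors},
\[
w_j\sum_k\|\na u_k\|_{L^2(Q^3_j)}\le C\sum_ke^{-\frac\pi2(1-\theta)|j-k|}\,w_k|F|_{m,k}.
\]
Only finitely many $u_k$ have a nonzero trace on the top of a given cell. Hence $u=\sum u_k$ converges in every $H^1(Q_j)$ to a weak solution, and Young's inequality gives \eqref{low}. The last assertion follows from Lemma \ref{decay}(i), since $1/w_j=O(e^{\theta|\tau_j|})$.
\end{proof}

\subsection{Higher-order regularity}
We describe the argument for a domain lying above an $M$-Lipschitz graph $z=\phi(x)$. The top surface is reduced to this case by reflection. For an interval $I$, put
\[
D(I)=\{x\in I,\ 0<z-\phi(x)<|I|\}.
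\]
Let $B(I)=[f]_{l,p;I}$ if the condition on the graph is $u=f$, and $B(I)=[g]_{l-1,p;I}$ if it is $\p_nu=g$. The next lemma is the standard local estimate (compare \cite{ADN,MS}), written with only the highest seminorms of the data.

\begin{lemma}\label{unit}
Assume that $|I|^\nu[\phi]_{l,q;2I}\le1$. Let $u\in H^1\cap L^\infty(D(2I))$ be a weak solution of $\Delta u=h\in W^{l-2,p}$, with $u=f\in W^{l-1/p,p}$ or $\p_nu=g\in W^{l-1-1/p,p}$ on the graph. Then
\begin{equation}\label{box}
\|\na^lu\|_{L^p(D(I))}\le C\Big(\|\na^{l-2}h\|_{L^p(D(2I))}+B(2I)+|I|^{\frac2p-l}\osc_{D(2I)}u\Big).
\end{equation}
The same estimate without $B$ holds for concentric interior discs of radii $|I|$ and $2|I|$.
\end{lemma}

\begin{proof}
The statement is invariant under dilations and under adding constants to $u$. So let $|I|=1$ and $\|u\|_\infty\le\osc u$.

\noindent{\bf Step 1.} We prove \eqref{box} with the full norms of the data on the right. Away from the graph this is the interior estimate. Near the graph, Lemma \ref{flat} with $E_0=1$ turns the problem into a Dirichlet or conormal problem for $\dv(A\na v)$ on a half-disc, where $v=u\circ T$. The matrix $A$ is symmetric, uniformly elliptic and bounded in $W^{l-1,q}$. The new data are controlled by the old ones, by \eqref{mult}. In the Dirichlet case we subtract a $W^{l,p}$ extension of $f$. Caccioppoli's inequality then controls $v$ locally in $H^1$.

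Since $\nu>0$, we have $\|A(\rho\,\cdot)-A(0)\|_{W^{l-1,q}}\le C\rho^c$ on the unit half-disc. After a fixed dilation and a cut-off, we may thus suppose that $A=A_0+A_1$ on the half-plane, with $A_0$ constant and $A_1$ as small as we wish in $W^{l-1,q}\subset L^\infty$. The half-plane problem for $\dv A_0\na-1$ is uniquely solvable in $H^1$ and $W^{1,p}$ (in weak form) and in $W^{k,p}$ for $2\le k\le l$, with consistent solution operators. By \eqref{mult} and a Neumann series, the same is true for $\dv A\na-1$.

For a cut-off function $\chi$, the product $\chi v$ solves such a problem. The additional terms are $A\na v\cdot\na\chi+\dv(vA\na\chi)-\chi v$, together with $v\,n\cdot A\na\chi$ in the conormal condition. As the dimension is two and $v\in H^1$, they define a bounded functional on $W^{1,p'}$. Hence $\chi v\in W^{1,p}$. Next, if $v\in W^{k-1,p}$ near the support of $\chi$ and $2\le k\le l$, then \eqref{mult} gives $\chi v\in W^{k,p}$. Induction with nested cut-off functions and a finite covering finish this step.

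\noindent{\bf Step 2.} We bound the full norms of the data by the right side of \eqref{box}. Choose a polynomial $P$ of degree at most $l-3$ (zero if $l=2$) with $\|h-P\|_{W^{l-2,p}}\le C\|\na^{l-2}h\|_{L^p}$. For a fixed bump function $\zeta\ge0$ supported inside $D(2I)$,
\[
\int\zeta P^2=\int u\,\Delta(\zeta P)-\int(h-P)\zeta P.
\]
All norms on these polynomials are equivalent, so $\|P\|\le C(\|u\|_\infty+\|\na^{l-2}h\|_{L^p})$. This settles $h$ and the interior estimate. For $f$ we use $\|f\|_\infty\le\|u\|_\infty$.

For $g$, choose a polynomial $P(x)$ of degree at most $l-2$ with $\|g-P\|_{W^{l-1-1/p,p}}\le CB(2I)$. Let $\varphi=\zeta P$, where the bump $\zeta$ is now centered on the graph. The weak formulation gives
\[
\int g\varphi\,d\ell=\int(h\varphi-u\Delta\varphi)+\int u\,\p_n\varphi\,d\ell,
\]
which bounds $P$ in the same way.
\end{proof}

We now apply this lemma at scales adapted to the boundary.

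\begin{proposition}\label{high}
Let $0<\gamma\le1$ and $E<\infty$. A weak solution satisfies
\[
\|u\|_{W^{l,p}(\hat Q_j)}\le C\Big(|F|_{l,j}+(1+E)^{1+\frac{1-\gamma}\nu}\|u\|_{C^{0,\gamma}(\hat Q^2_j)}\Big).
\]
\end{proposition}

\begin{proof}
It suffices to estimate $\na^lu$. By the interior estimate, we need only consider a layer of fixed width along each graph $z=\phi(x)$ of the rescaled cell.

\noindent{\bf Step 1.} Decomposition. Divide $\hat I_j$ into at most $C$ equal intervals $I$, so short that $4I\subset\hat I^2_j$ and $D(2I)\subset\hat Q^2_j$. Call an interval \emph{bad} if
\[
|I|^\nu[\phi]_{l,q;4I}>1,
\]
and \emph{good} otherwise. Bisect every bad interval, and repeat with its halves. Let $\mathcal B$ and $\mathcal G$ be the families of bad and good intervals which occur, and $\mathcal F=\mathcal B\cup\mathcal G$. A bad interval has $|I|^{-\nu}<E$. Hence $\mathcal F$ is finite and
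\begin{equation}\label{smallest}
|I|^{-\nu}\le C(1+E)\qquad\hbox{for }I\in\mathcal F.
\end{equation}
Up to a null set, the layer is the union of the boxes $D(I)$, $I\in\mathcal G$, and of the upper halves $D^+(I)=D(I)\cap\{z-\phi(x)\ge|I|/2\}$, $I\in\mathcal B$.

The intervals $2I$, $I\in\mathcal G$, have bounded overlap. Indeed, suppose that $I,I'\in\mathcal G$, $2I\cap2I'\ne\emptyset$ and $|I'|\le|I|/8$. The parent $I''$ of $I'$ satisfies $|I''|\le|I|$ and $4I''\subset4I$. It is therefore good, which is absurd. So the intervals $2I$ containing a given point have comparable lengths, and their number is bounded. The enlarged upper halves
\[
\widetilde D(I)=\{x\in2I,\ |I|/4<z-\phi(x)<2|I|\},\qquad I\in\mathcal B,
\]
have bounded overlap too, since $|I|\simeq z-\phi(x)$ on them.

\noindent{\bf Step 2.} Counting. We claim that
\begin{equation}\label{count}
\sum_{I\in\mathcal F}|I|^{-\nu q}\le C(1+E)^q.
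\end{equation}
Select a shortest bad interval $I^{(1)}$, and discard all $I\in\mathcal B$ with $4I\cap4I^{(1)}\ne\emptyset$. Select a shortest remaining interval $I^{(2)}$, and continue. The intervals $4I^{(i)}$ are disjoint. Those discarded at stage $i$ have lengths $2^k|I^{(i)}|$ with $k\ge0$, and there are at most $C$ of them for each $k$. Summing a geometric series, we obtain
\[
\sum_{I\in\mathcal B}|I|^{-\nu q}\le C\sum_i|I^{(i)}|^{-\nu q}\le C\sum_i[\phi]^q_{l,q;4I^{(i)}}\le CE^q.
\]
A good interval is either an initial interval or half of a bad one, so \eqref{count} follows.

\noindent{\bf Step 3.} Summation. Apply \eqref{box} to $D(I)$ for $I\in\mathcal G$. For $I\in\mathcal B$, cover $D^+(I)$ by at most $C$ discs of radius $c|I|$ whose doubles lie in $\widetilde D(I)$, and apply the interior version. By Step 1,
\[
\int_{\rm layer}|\na^lu|^p\le C|F|_{l,j}^p+C\|u\|^p_{C^{0,\gamma}(\hat Q^2_j)}\sum_{I\in\mathcal F}|I|^{2-(l-\gamma)p}.
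\]
Summing over generations gives $\sum_{\mathcal F}|I|^2\le C$. Since $2-(l-1)q=-\nu q$, H\"older's inequality and \eqref{count} yield
\[
\sum_{\mathcal F}|I|^{2-(l-1)p}\le\Big(\sum_{\mathcal F}|I|^2\Big)^{1-\frac pq}\Big(\sum_{\mathcal F}|I|^{-\nu q}\Big)^{\frac pq}\le C(1+E)^p.
\]
The remaining factor $|I|^{-(1-\gamma)p}$ is at most $C(1+E)^{(1-\gamma)p/\nu}$, by \eqref{smallest}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Extend $u$ from each $\hat Q^3_j$ to the plane. Lemma \ref{flat} and \eqref{cells} then show that $u\mapsto F$ is bounded. An element of $V^{l,p}_w(\Om)$ lies in $H^2$ on each cell. It is thus a weak solution for which the sum in \eqref{low} is finite, and the map is injective by Proposition \ref{energy}.

Given $F\in Y^{l,p}_w$, let $u$ be the solution from Proposition \ref{energy}. Any solution of finite energy equals $u$. Proposition \ref{high} with $\gamma=\lam$ and Lemma \ref{holder} give
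\[
\|u\|_{W^{l,p}(\hat Q_j)}\le C|F|_{l,j}+C(1+E)^\kappa\big(|F|_{m,j}+\|\na u\|_{L^2(Q^3_j)}\big).
\]
Multiply by $w_j$, take the $\ell^p$ norm, and use \eqref{low} and $|F|_{m,j}\le C|F|_{l,j}$. This proves surjectivity and (i). For (ii), take $\gamma=1$ and use the second estimate of Lemma \ref{holder}. \qed

\subsection{Proof of Theorem \ref{sharp}}
Fix a nonzero $\rho\ge0$ in $C^\infty_0((-1,1)\times(\frac\pi8,\frac{3\pi}8))$. Let $G$ be the finite-energy solution of
\[
-\Delta G=\rho\ \hbox{ in }\cC,\qquad G|_{\sigma=\pi/2}=0,\qquad\p_\sigma G|_{\sigma=0}=0.
\]
It is positive in $\cC$, and $G=\sum_{n\ \rm odd}c_n^\pm e^{-n|t|}\cos n\sigma$ for $\pm t\ge1$. The coefficient of $\cos\sigma$ in $G$ is the convolution of $\frac12e^{-|t|}$ with the corresponding coefficient of $\rho$. Hence $c_1^\pm>0$, and $G\ge ce^{-|t|}$ in the band $\frac\pi8\le\sigma\le\frac{3\pi}8$.

The function $u_k=G(\Phi-\tau_k)$ is the finite-energy solution with data $(h_k,0,0)$, where $h_k=-|\Phi'|^2\rho(\Phi-\tau_k)\in C^\infty_0(\Om)$. By Lemma \ref{conf}, the preimage of the band has area at least $c$ in each $\hat Q_j$, and stays at distance at least $c$ from both graphs. The derivatives of $\Phi$ are bounded there by Cauchy's estimates. Moreover $h_k$ vanishes on $Q^3_j$ unless $|j-k|\le C$. It follows that
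\begin{equation}\label{test}
\|(h_k,0,0)\|_{Y^{l,p}_w}\le Cw_k,\qquad\|u_k\|_{L^p(\hat Q_j)}\ge ce^{-|\tau_j-\tau_k|}.
\end{equation}
In particular $K\ge c$.

\medskip
\noindent{\bf Step 1: the weight.} If $K<\infty$, then \eqref{test} gives a number $A>1$ such that
\[
\sum_jw_j^pe^{-p|\tau_j-\tau_k|}\le Aw_k^p\qquad\hbox{for all }k.
\]
Put $S_k=\sum_{j\ge k}w_j^pe^{-p\tau_j}$. Then $S_k\le A(S_k-S_{k+1})$, that is, $S_{k+1}\le(1-A^{-1})S_k$. For $j\ge k$ we deduce
\[
w_j^pe^{-p\tau_j}\le S_j\le A(1-A^{-1})^{j-k}\,w_k^pe^{-p\tau_k}.
\]
Since $j-k\ge c(\tau_j-\tau_k)$, this gives $w_j\le A^{1/p}e^{\theta(\tau_j-\tau_k)}w_k$ for some $\theta<1$. The case $j\le k$ is symmetric. On each $I_j$ we have $w\simeq w_j$ and $|\tau-\tau_j|\le C$, so \eqref{adm} holds. This proves (i).

\medskip
\noindent{\bf Step 2: the boundary regularity.} For (ii), it remains to show that $E\le C(1+K)$ when $K<\infty$. For $t<-1$ we have $G=\re\Psi(t+i\sigma)$, where $\Psi(\zeta)=\sum c_n^-e^{n\zeta}$. When $t$ is sufficiently negative, $|\Psi'|\ge\frac12c_1^-e^t$. Fix $j$, let $k=j+k_0$ with $k_0=k_0(M)$ large, and put $Z=\Psi(\Phi-\tau_k)$ on $\hat Q^3_j$. Lemma \ref{conf} gives $|Z'|\simeq|\Phi'|$ there. Moreover
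\[
\|Z\|_{W^{l,p}(\hat Q^3_j)}\le C(1+K),\qquad\|Z\|_{C^{1,\alpha}(\hat Q^3_j)}\le C.
\]
The first bound follows from $\re Z=u_k$, \eqref{test} and the Cauchy-Riemann equations. The second follows from Lemma \ref{barrier} applied to $\sigma$.

We also have $|\Phi'|=|\na\sigma|\ge c$ on both graphs. Indeed, by Harnack's inequality, $\sigma$ and $\frac\pi2-\sigma$ are bounded below at any fixed distance from the graphs, and Hopf's lemma holds uniformly for $C^{1,\alpha}$ boundaries. (A barrier is $\re(\zeta+C\zeta^{1+\alpha})$, in a complex coordinate centered at the boundary point with the inner normal as positive real axis.)

Let $(\phi,v)$ be $(\eta,\re Z)$ or $(b,\im Z)$. Then $v=0$ on the graph of $\phi$, so $\na v$ is normal to it. Hence $|\p_zv|\ge c$ on the graph, and also in a layer of fixed width along it. The map $\Theta(x,z)=(x,|v(x,z)|)$ of this layer is bi-Lipschitz. Its inverse $(x,y)\mapsto(x,\psi(x,y))$ is defined on a rectangle $\hat I^3_j\times(0,c)$, and $\psi(x,0)=\phi(x)$. By the chain rule, $\na^l\psi$ is a finite sum of bounded functions times products
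\[
\prod_i(\na^{1+k_i}v)\circ\Theta^{-1},\qquad k_i\ge1,\quad\sum_ik_i=l-1.
\]
Since $\|\na v\|_\infty\le C$, the Gagliardo-Nirenberg inequality bounds the $i$-th factor in $L^{p(l-1)/k_i}$ by $C(1+K)^{k_i/(l-1)}$. Thus $\|\na^l\psi\|_{L^p}\le C(1+K)$. The trace theorem gives $[\phi]_{l,p;\hat I^3_j}\le C(1+K)$, which proves (ii).

\medskip
\noindent{\bf Step 3: the power $\kappa$.} Let $b$ be smooth, nonincreasing and $M$-Lipschitz, linear with negative slope near $0$, and equal to $-1$ for large $x$. Let $\eta_0\ge-\frac12$ be $M$-Lipschitz and compactly supported in $\{b=-1\}$. We take $\eta_0$ smooth except at one point $x_*$, near which $\eta_0=z_*+M|x-x_*|$. Near $X_*=(x_*,z_*)$, the corresponding domain $\Om_0$ coincides with $X_*+\mathcal K$, where $\mathcal K$ is a sector of opening $\pi/\lam$.

Choose a smooth convex function $\phi_*$ equal to $|x|$ for $|x|\ge1$. Define $\eta_\eps$ by replacing $|x-x_*|$ with $\eps\phi_*((x-x_*)/\eps)$. Then $|\eta_\eps'|\le M$ and $\Om_\eps\supset\Om_0$. We have $0<[\phi_*]_{l,p;\R}<\infty$; for $l=2$ this uses $p>2$. By scaling, $E\simeq\|\eta_\eps\|_{W^{l-1/p,p}}\simeq\eps^{-\nu}$. In this step the constants may depend on the fixed choices and on $\beta$, but not on $\eps$.

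Fix a nonzero $h\le0$ in $C^\infty_0(\Om_0)$. Let $u_\eps\ge0$ be the finite-energy solution in $\Om_\eps$ with data $(h,0,0)$. The norms of the data and the energies are bounded in $\eps$. Testing both equations with $(u_0-u_\eps)^+$, extended by zero, shows that $u_\eps\ge u_0>0$ in $\Om_0$. The power map $\zeta\mapsto\zeta^\lam$ sends $\mathcal K$ to a half-plane, so Hopf's lemma gives $u_0(x_*,z_*-r)\ge cr^\lam$ for small $r$. On the other hand, Lemma \ref{holder} gives $u_\eps(X)\le C(|X-X_*|+\eps)^\lam$ near $X_*$. Hence, for a fixed $r_1>0$, the functions $U_\eps(X)=\eps^{-\lam}u_\eps(X_*+\eps X)$ are harmonic in $\mathcal K_\eps=\mathcal K\cap\{|X|<r_1/\eps\}$ and satisfy there
\[
0\le U_\eps(X)\le C(1+|X|)^\lam,\qquad U_\eps(0,-r)\ge cr^\lam.
\]
Suppose that $\|\na^lU_\eps\|_{L^p(\mathcal K_\eps)}\to0$ along a sequence $\eps\to0$. A subsequence then converges locally in $\mathcal K$ to a polynomial $U$ with $cr^\lam\le U(0,-r)\le C(1+r)^\lam$ for all $r>0$. This is impossible because $0<\lam<1$. So, for small $\eps$,
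\[
\|u_\eps\|_{V^{l,p}_{w_\beta}(\Om_\eps)}\ge c\,\eps^{\lam-l+2/p}\|\na^lU_\eps\|_{L^p(\mathcal K_\eps)}\ge c\,\eps^{-\nu\kappa},
\]
where we used $\nu\kappa=l-\lam-2/p$. This proves (iii). \qed

\section{The Dirichlet boundary problem}

\begin{proof}[Proof of Theorem \ref{dir}]
Now $g$ is rescaled like $f$. The test functions have compact support in $\Om$, and the elements of $\mathcal H$ vanish on both graphs. Lemma \ref{unit} and Proposition \ref{high} already cover Dirichlet conditions. In Lemma \ref{holder}, we apply Lemma \ref{barrier} to $v$ on both graphs.

The expansion \eqref{modes} now involves $\sin n\sigma$ with $n=2,4,6,\dots$. Hence Lemma \ref{decay}(i) holds for $\theta<2$, and the factor in Lemma \ref{decay}(ii) becomes $e^{-2|\tau_j-\tau_k|}$. In Proposition \ref{energy}, we lift the boundary data by $\chi_k\big(g+(f-g)(z-b)/d\big)$, and $1-\theta$ is replaced by $2-\theta$. The proof of Theorem \ref{main} then applies unchanged.

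For necessity, let $G$ vanish on both sides of $\cC$. Its first mode is $\sin2\sigma$, so $G\ge ce^{-2|t|}$ in the band. Step 1 of Section 3.4 applies with $2\tau$ in place of $\tau$. The statement on $w_\beta$ follows from the definition of $\Lambda$.
\end{proof}

\section{Application to the Dirichlet-Neumann operator}

Define the boundary spaces by
\[
\|f\|^p_{V^{k-1/p,p}_w(\Ga_t)}=\sum_jw_j^p\|f(d_j\,\cdot)\|^p_{W^{k-1/p,p}(d_j^{-1}I^3_j)}.
\]
The Dirichlet-Neumann operator is $\mathcal Nf=\p_nu|_{\Ga_t}$, where $u$ is the solution of (MBVP) with data $(0,f,0)$ given by Theorem \ref{main}.

\begin{proposition}
If $E<\infty$ and $w$ is admissible, then
\[
\|\mathcal Nf\|_{V^{l-1-1/p,p}_{dw}(\Ga_t)}\le C(M,L,\theta,l,p,q,E)\,\|f\|_{V^{l-1/p,p}_w(\Ga_t)}.
\]
\end{proposition}

\begin{proof}
The normal derivative of $u(d_j\cdot)$ is $d_j(\mathcal Nf)(d_j\cdot)$. By Lemma \ref{flat}, its norm in $W^{l-1-1/p,p}$ is at most $C(E)\|u\|_{W^{l,p}(\hat Q^3_j)}$. We conclude with \eqref{cells} and Theorem \ref{main}.
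\end{proof}

In particular, let $E<\infty$ and $d\simeq\min(x,1)$, and suppose that there is a contact angle $\om\in(0,\pi)$. Then $\mathcal N$ maps $V^{l-1/2}_{l-2+\beta}(\Ga_t)$ boundedly into $V^{l-3/2}_{l-2+\beta}(\Ga_t)$ for $l\ge2$ and $|\beta-1|<\pi/(2\om)$. The corresponding estimate in \cite{M1} is stated for $l\ge4$, $\om<\pi/2$ and $0\le\beta\le2$.

\end{document}
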